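\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[R\'enyi Divergences of Large Order]{Asymptotics of R\'enyi Divergences of Large and Infinite Order in the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For weighted sums of independent strictly sub-Gaussian random vectors, we evaluate the R\'enyi divergence from the normal law by a variational formula, uniformly over all orders $1\le\alpha\le\infty$. For $n$ i.i.d.\ summands, this sharpens the convergence criterion of Bobkov and G\"otze to a formula for the limit, and shows that convergence can first fail at orders proportional to $n$. We also find exact rates for the infinite order.
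\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be an isotropic random vector in $\R^d$ (centered, with covariance matrix $I_d$), and let
$$
Z_n=\frac{X_1+\dots+X_n}{\sqrt n}
$$
be built from its independent copies. Denote by $Z$ a standard normal vector in $\R^d$, independent of everything else, and by $\varphi$ its density. If a random vector $Y$ has density $q\varphi$, its R\'enyi divergences from $Z$ are
$$
D_\alpha(Y\|Z)=\frac1{\alpha-1}\log\int_{\R^d}q^\alpha\varphi\,dx,
\qquad
D_\infty(Y\|Z)=\log\operatorname{ess\,sup}q .
$$
They are non-negative and non-decreasing in $\alpha$, with $D_1$ understood as the relative entropy. We also write $T_\infty=e^{D_\infty}-1$.

The convergence $D_\alpha(Z_n\|Z)\to0$ was characterized by Barron \cite{Bar} for $\alpha=1$, and by Bobkov, Chistyakov and G\"otze \cite{BCG1} for fixed $1<\alpha<\infty$. Bobkov and G\"otze settled the case $\alpha=\infty$, first on the line \cite{BG1} and then in $\R^d$ \cite{BG2}. A survey is given in \cite{BG3}, and lattice analogues were recently found by Fu and Li \cite{FL}. The answer for $\alpha=\infty$ involves the functions
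$$
K(t)=\log\E\,e^{\ip tX},\qquad A(t)=\frac12\,|t|^2-K(t),\qquad t\in\R^d,
$$
and two assumptions, both necessary for the convergence:

\smallskip
1) $D_\infty(Z_{n_0}\|Z)<\infty$ for some $n_0$;

2) $A\ge0$ on $\R^d$ (strict sub-Gaussianity).

\begin{theorem}[{\cite[Theorem 1.2]{BG2}}]\label{known}
Under $1)$--$2)$, $D_\infty(Z_n\|Z)\to0$ if and only if
\begin{equation}\label{crit}
\lim_{A(t)\to0}A''(t)=0 .
\end{equation}
\end{theorem}

Such limits are taken over the sets $\{A\le\delta\}$ as $\delta\downarrow0$. Thus \eqref{crit} consists of two conditions: $a)$ the Hessian $A''$ vanishes at the zeros of $A$; $b)$ $A''(t_k)\to0$ whenever $A(t_k)\to0$ and $|t_k|\to\infty$. As for rates, it is shown in \cite{BG1} that
\begin{equation}\label{oldrate}
T_\infty(Z_n\|Z)=O\big((\log n)^3/n\big)\qquad(d=1)
\end{equation}
for certain periodic $A$, and under the separation property
\begin{equation}\label{sep}
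\inf_{|t|\ge r}A(t)>0\quad\text{for all } r>0 .
\end{equation}

Our aim is to replace the criterion by an evaluation of the divergence itself. We do this for all orders at once, and for weighted summands which need not be identically distributed. Put
$$
B(t)=-\frac12\log\det K''(t),
$$
and write $K_Y,A_Y,B_Y$ for the functions attached to another vector $Y$. Let $\mathcal S(c)$ be the class of isotropic strictly sub-Gaussian vectors in $\R^d$ having a density bounded by $c\varphi$.

\begin{theorem}\label{main}
Let $S=a_1X_1+\dots+a_nX_n$, where $X_k\in\mathcal S(c)$ are independent, $a_k>0$, and $\sum a_k^2=1$. Put $\ell=\sum a_k^4$ and
$$
V_\alpha=\sup_{x\in\R^d}\Big[B_S(x)-A_S(x)-\frac{|x|^2}{2\alpha}\Big],\qquad 1\le\alpha\le\infty .
$$
There are positive $\ell_0$ and $C$, depending on $d$ and $c$ only, such that for $\ell\le\ell_0$
\begin{align}
\big|D_\infty(S\|Z)-V_\infty\big|&\le C\ell,\label{main1}\\
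\sup_{1\le\alpha<\infty}\big|D_\alpha(S\|Z)-V_\alpha\big|&\le C\ell\log(1/\ell).\label{main2}
\end{align}
\end{theorem}

Hence, for triangular arrays in $\mathcal S(c)$ with $\max_ka_k\to0$, and for any sequence of orders, $V_\alpha\to0$ is necessary and sufficient for the CLT. The order of the error in \eqref{main1} is optimal (Example \ref{sphere}). In the i.i.d.\ case, nothing beyond 1)--2) is needed.

\begin{corollary}\label{limit}
Under $1)$--$2)$,
\begin{equation}\label{iid}
D_\infty(Z_n\|Z)=\sup_{t\in\R^d}\big[B(t)-nA(t)\big]+O(1/n).
\end{equation}
In particular, the divergence always has a finite limit, namely
\begin{equation}\label{Lambda}
\lim_{n\to\infty}D_\infty(Z_n\|Z)=\Lambda:=\limsup_{A(t)\to0}B(t).
\end{equation}
\end{corollary}

Theorem \ref{known} is the case $\Lambda=0$. The next statement describes the passage from finite to infinite order.

\begin{corollary}\label{phase}
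Under $1)$--$2)$, if $\alpha_n\ge1$ and $\alpha_n=o(n)$, then $D_{\alpha_n}(Z_n\|Z)\to0$. If $\alpha_n/n\to\lambda\in(0,\infty)$, then
\begin{equation}\label{lambda}
\lim_{n\to\infty}D_{\alpha_n}(Z_n\|Z)=\max_{A(t)=0}\Big[B(t)-\frac{|t|^2}{2\lambda}\Big].
\end{equation}
This limit vanishes exactly when $\lambda\le\lambda_*$, where
$$
\lambda_*=\inf\Big\{\frac{|t|^2}{2B(t)}:\ A(t)=0,\ A''(t)\ne0\Big\}\in(0,\infty].
$$
\end{corollary}

So condition $a)$ alone is equivalent to the CLT for all orders $\alpha_n=O(n)$. It does not imply $b)$, see Example \ref{slow}.

Formula \eqref{iid} does not give exact rates of order $1/n$ or smaller. We obtain them from a comparison with a single smoothed summand. Define
$$
Y_s=\frac1{\sqrt s}\,X+\sqrt{1-\frac1s}\,Z,\qquad
\tau(s)=s\,T_\infty(Y_s\|Z),\qquad s>1 .
$$

\begin{theorem}\label{linear}
Let $X$ be non-normal and satisfy $1)$--$2)$. Then $T_\infty(Z_n\|Z)\to0$ if and only if $\tau(s)\to0$ as $s\to\infty$. In that case, for some $b\in(0,1)$,
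$$
T_\infty(Z_n\|Z)=\tau(n)+O\big(\tau(bn)^{3/2}\big).
$$
\end{theorem}

\begin{theorem}\label{rates}
Let $X$ be non-normal and satisfy $1)$, $2)$ and $a)$. Suppose that $\liminf_{|t|\to\infty}A(t)>0$, or that $A$ is periodic with respect to a lattice of rank $d$. Then, for some $\gamma>0$ and some rational $\theta>0$,
\begin{equation}\label{power}
T_\infty(Z_n\|Z)\sim\gamma\,n^{-\theta}.
\end{equation}
The exponents $\theta$ which occur are exactly the positive integers if $d=1$, and exactly the positive rationals if $d\ge2$. Each of them occurs under \eqref{sep}.
\end{theorem}

For $d=1$, the constants are explicit. Under \eqref{sep}, for instance, \eqref{oldrate} is sharpened to
$$
n\,T_\infty(Z_n\|Z)\to\frac14\,(3-\E X^4).
$$
For $d\ge2$, Theorem \ref{rates} shows that the analogue of \eqref{oldrate} is false. With no hypothesis on $A$ at infinity, the convergence in Theorem \ref{known} may be arbitrarily slow in every dimension (Example \ref{slow}).

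From \cite{BG1,BG2} we take the use of the Esscher transform \cite{E} with parameter equal to the point of evaluation, and the reduction to a critical zone where $A$ is small. This is a variant of the saddle point method, cf.\ \cite{D,BCG2}. The local formula in \cite[Proposition 7.1]{BG2} has error $O(n^{-1/2})$. We show that the leading part of this error is controlled by the gradient $A'$, which is small at the extremal points. Theorem \ref{linear} rests on a different argument, based on Harnack-type bounds for positive solutions of the heat equation.

\medskip
{\sl Contents}

\smallskip
1. Introduction

2. Shifted distributions and an inversion formula

3. Local limit theorem in the critical zone

4. Proof of Theorem \ref{main}

5. Proof of Corollaries \ref{limit}--\ref{phase}

6. Gaussian smoothing of one summand

7. Proof of Theorem \ref{linear}

8. Exact rates of convergence

9. Examples with prescribed rates

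\section{{\bf Shifted Distributions and an Inversion Formula}}

\noindent
Let $Y$ have distribution $\mu$ and an everywhere finite Laplace transform $L$. In this section $A$ and $K$ refer to $Y$. The function
$$
\Psi(z)=L(z)\,e^{-z^2/2},\qquad z^2=z_1^2+\dots+z_d^2,
$$
is entire on $\C^d$ and equals $e^{-A}$ on $\R^d$. Let $Y(t)$ have the Esscher transformed (shifted) distribution $e^{\ip tx}d\mu(x)/L(t)$, whose covariance matrix is $K''(t)$. For $t,y\in\R^d$, put
\begin{equation}\label{w}
w_t(y)=\Psi(t+iy)\,e^{-|y|^2/2}=\Psi(t)\,\E\,e^{i\ip y{Y(t)-t}} .
\end{equation}
If $Y$ has density $q\varphi$, then $w_t$ is the Fourier transform of $u_t(x)=q(t+x)\varphi(x)$. In particular,
\begin{equation}\label{weier}
\Psi(t)=\E\,q(t+Z).
\end{equation}
Fourier inversion of $u_t$ at the origin gives the classical inversion of the Weierstrass transform \eqref{weier}.

\begin{proposition}\label{inv}
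If $w_t$ is integrable for every $t$, then $Y$ has a continuous density $q\varphi$, and
$$
q(t)=(2\pi)^{-d/2}\int_{\R^d}w_t(y)\,dy=\E\,\Psi(t+iZ).
$$
\end{proposition}

In the next lemma, part (ii) and a weaker form of the second bound in \eqref{hess} are due to Bobkov and G\"otze \cite[Propositions 2.4 and 4.1]{BG2}.

\begin{lemma}\label{smooth}
Let $Y$ be isotropic and strictly sub-Gaussian.

{\rm(i)} For every multi-index $\nu$, $|\partial^\nu\Psi(t+iy)|\le\nu!\,e^{d+|y|^2}$.

{\rm(ii)} $|A'(t)|^2\le2A(t)$ and $A(t+x)\le2A(t)+|x|^2$.

{\rm(iii)} Given $N>0$, there are $\delta\in(0,1)$ and $C$, depending on $d$ and $N$ only, with the following property. If $A(t)\le N$, then $A$ is holomorphic in the complex ball $|z-t|<\delta$, its derivatives of orders $1$ to $4$ are bounded there by $C$, and
\begin{equation}\label{hess}
\|A''(t)\|\le C|t|^2,\qquad A''(t)\ge-C\sqrt{A(t)}\,I_d .
\end{equation}
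\end{lemma}

\begin{proof}
By \eqref{w}, $|\Psi(t+iy)|\le e^{|y|^2/2}$. Cauchy's estimate on polydiscs of radius one gives (i). Since $A''\le I_d$,
$$
0\le A(t+x)\le A(t)+\ip{A'(t)}x+|x|^2/2 .
$$
The choice $x=-A'(t)$ gives the first bound in (ii), and the second follows from it.

If $A(t)\le N$, then (i) gives $\operatorname{Re}\Psi(z)\ge e^{-N}/2$ for $|z-t|<\delta$ with a suitable $\delta$. This bounds the derivatives of $A=-\log\Psi$. At the origin, the Taylor terms of $A$ of degree at most two vanish by isotropy, and the cubic term vanishes since $A\ge0$. This proves the first bound in \eqref{hess} for $|t|<\delta$, while for $|t|\ge\delta$ it follows from $\|A''(t)\|\le C$. Finally, for a unit vector $v$ and $0<r<\delta$,
$$
0\le A(t+rv)+A(t-rv)\le2A(t)+r^2\ip{A''(t)v}v+Cr^4 .
$$
Take $r=\frac\delta2(A(t)/N)^{1/4}$, or let $r\to0$ if $A(t)=0$.
\end{proof}

We also need bounds of a type which is standard for bounded densities (cf.\ \cite[Sections 2--3]{BCG2}), but uniform in the shift.

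\begin{lemma}\label{fourier}
Let $Y\in\mathcal S(c)$ and $\kappa=1/(80c^2)$. For all $t,y\in\R^d$,
$$
|w_t(y)|\le e^{-\kappa\min(|y|^2,1)},\qquad
\int_{\R^d}|w_t|^2\le(2\pi)^{d/2}c,\qquad
K''(t)\ge\frac{e^{-2A(t)}}{2c^2}\,I_d .
$$
\end{lemma}

\begin{proof}
We have $c\ge1$, $0\le u_t\le c\varphi$ and $\int u_t=\Psi(t)\le1$. The second bound thus follows from Plancherel's theorem.

Let $m=\min(|y|,1)>0$ and $\eta=m/(4c)$. For some real $\vartheta$,
$$
|w_t(y)|=\int\cos(\ip yx-\vartheta)\,u_t(x)\,dx .
$$
By unimodality, the density of $\ip yZ$ modulo $2\pi$ is at most $\frac1{2\pi}+\frac1{\sqrt{2\pi}\,|y|}\le\frac1m$. So the set of $x$ for which $\ip yx-\vartheta$ is within $\eta$ of $2\pi\mathbb Z$ has $u_t$-mass at most $2c\eta/m=1/2$. Therefore
$$
|w_t(y)|\le\cos\eta+\tfrac12(1-\cos\eta)\le1-\eta^2/5=1-\kappa m^2 .
$$

Lastly, $Y(t)-t$ has density $e^{A(t)}u_t$, whose one-dimensional marginals are bounded by $M=ce^{A(t)}/\sqrt{2\pi}$. A density on the line bounded by $M$ has variance at least $1/(12M^2)$, which gives the third bound.
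\end{proof}

\section{{\bf Local Limit Theorem in the Critical Zone}}

\noindent
In Sections 3--4 we work in the setting of Theorem \ref{main}. The symbols $A,B,K,w,q$ refer to $S$, and $A_k,K_k,w^{(k)}$ to $X_k$. Constants depend on $d$ and $c$ only, and $\ell$ is assumed to be small enough in terms of $d$ and $c$. Put $\rho=\max_ka_k\le\ell^{1/4}$. By independence,
$$
A(x)=\sum_kA_k(a_kx),\qquad w_x(y)=\prod_kw^{(k)}_{a_kx}(a_ky).
$$

\begin{lemma}\label{tail}
For $x\in\R^d$ and $0\le R\le1/\rho$,
$$
\int_{|y|\ge R}|w_x(y)|\,dy\le C\,e^{-A(x)/2-\kappa R^2/4}.
$$
\end{lemma}

\begin{proof}
By \eqref{w}, $|w_x|\le e^{-A(x)/2}|w_x|^{1/2}$. As in Ball's work on cube slicing \cite{Ball}, we apply H\"older's inequality with exponents $a_k^{-2}$:
$$
\int_{|y|\ge R}|w_x|^{1/2}dy\le\prod_kJ_k^{a_k^2},\qquad
J_k=\int_{|y|\ge R}\big|w^{(k)}_{a_kx}(a_ky)\big|^{1/(2a_k^2)}dy .
$$
Split $J_k$ at $|y|=1/a_k$. Since $1/(2a_k^2)\ge2$ and $R\le1/a_k$, Lemma \ref{fourier} gives
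\[
J_k\le\int_{|y|\ge R}e^{-\kappa|y|^2/2}dy+Ca_k^{-d}e^{-\kappa/(2a_k^2)}\le Ce^{-\kappa R^2/4}.\qedhere
\]
\end{proof}

Thus Proposition \ref{inv} applies to $S$, and $q\le Ce^{-A/2}$. Also, by Lemma \ref{fourier} and Jensen's inequality,
\begin{equation}\label{Klow}
K''(x)=\sum_ka_k^2K_k''(a_kx)\ge\frac1{2c^2}\,e^{-2\rho^2A(x)}I_d .
\end{equation}
As $d\rho^2\le1/2$, this yields $B-A\le C-A/2$. Since $A(0)=B(0)=0$, we get
$$
0\le V_\alpha\le V_\infty\le C .
$$
Moreover, one may fix $N=N(d,c)$ such that
\begin{equation}\label{outside}
q<1\quad\text{and}\quad B-A\le-1\quad\text{outside }\ \Omega=\{x:A(x)\le N\}.
\end{equation}

Let $\Omega_1$ be the set of points at distance at most one from the critical zone $\Omega$. For $x\in\Omega_1$, Lemma \ref{smooth}(ii) gives $A_k(a_kx)\le A(x)\le2N+1$ and $|A'(x)|\le C$. By Lemma \ref{smooth}(iii), $A$ is holomorphic in the ball $|z-x|<\delta/\rho$. Its derivatives of order $j=2,3,4$ are bounded there by $C\sum a_k^j$, that is, by $C$, $C\sqrt\ell$ and $C\ell$ respectively (by the Cauchy--Schwarz inequality for $j=3$). Together with \eqref{Klow}, this shows that on $\Omega_1$
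\begin{equation}\label{inside}
C^{-1}I_d\le K''\le CI_d,\qquad|B|\le C,\qquad|B'|\le C\sqrt\ell,\qquad\|B''\|\le C\ell .
\end{equation}

\begin{proposition}\label{local}
On the set $\Omega_1$,
$$
1-C|A'|^2-C\ell\ \le\ q\,e^{A-B}\ \le\ 1+C\ell .
$$
\end{proposition}

\begin{proof}
Fix $x\in\Omega_1$ and let $R=\ell^{-1/8}$, so that $R<\delta/\rho$. Denote by $Q$ the cubic term in the Taylor series of $A$ at $x$. It is odd, and $|Q(y)|\le C\sqrt\ell\,|y|^3$. For $|y|\le R$,
$$
A(x+iy)=A+i\ip{A'}y-\tfrac12\ip{A''y}y-iQ(y)+O(\ell|y|^4),
$$
where $A,A',A''$ are evaluated at $x$. The last two terms are bounded, and $I_d-A''=K''$. Hence
$$
w_x(y)=e^{-A-i\ip{A'}y-\ip{K''y}y/2}\Big(1+iQ(y)+O\big(\ell(|y|^4+|y|^6)\big)\Big).
$$
We integrate over $|y|\le R$. Since $Q$ is odd, its contribution does not change when $e^{-i\ip{A'}y}$ is replaced with $e^{-i\ip{A'}y}-1$, so it is $O(\sqrt\ell\,|A'|)$. By Lemma \ref{tail} and \eqref{inside}, the integrals of $|w_x|$ and of $e^{-\ip{K''y}y/2}$ over $|y|>R$ are $O(\ell)$. Proposition \ref{inv} now gives
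$$
q\,e^{A-B}=\exp\Big\{-\frac12\ip{(K'')^{-1}A'}{A'}\Big\}+O\big(\sqrt\ell\,|A'|+\ell\big).
$$
Since $|A'|\le C$, the exponential lies between $1-C|A'|^2$ and $1-|A'|^2/C$. It remains to use $2\sqrt\ell\,|A'|\le\eta|A'|^2+\ell/\eta$ with a small constant $\eta>0$.
\end{proof}

\section{{\bf Proof of Theorem \ref{main}}}

\noindent
Write $F_\alpha(x)=B(x)-A(x)-|x|^2/(2\alpha)$. By \eqref{inside}, $\|F_\alpha''\|\le C$ on $\Omega_1$. By Proposition \ref{local} and \eqref{outside},
\begin{equation}\label{global}
\log q\le\max(B-A,0)+C\ell\quad\text{on }\R^d .
\end{equation}

\smallskip
{\bf Infinite order.} The bound $D_\infty(S\|Z)\le V_\infty+C\ell$ follows from \eqref{global}. For the converse, choose $x$ with $F_\infty(x)\ge V_\infty-\ell$. Then $x\in\Omega$, and for every unit vector $v$,
$$
V_\infty\ge F_\infty(x+\sqrt\ell\,v)\ge V_\infty+\sqrt\ell\,\ip{F_\infty'(x)}v-C\ell .
$$
Thus $|F_\infty'(x)|\le C\sqrt\ell$, and so $|A'(x)|\le C\sqrt\ell$ by \eqref{inside}. Proposition \ref{local} yields $\log q(x)\ge V_\infty-C\ell$. As $q$ is continuous, \eqref{main1} follows.

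\smallskip
{\bf Finite orders.} On $\Omega$, \eqref{inside} and \eqref{hess} give
$$
B(x)\le C\|A''(x)\|\le C\sum_ka_k^2\,\|A_k''(a_kx)\|\le C_1\ell|x|^2 .
$$
In view of \eqref{outside}, it follows that
\begin{equation}\label{zero}
V_\alpha=0\quad\text{for }\ \alpha\le\alpha_0=1/(2C_1\ell).
\end{equation}
We may assume that $\alpha_0\ge3$. First let $\alpha_0\le\alpha<\infty$, so that $1/\alpha\le C\ell$, and put $I=\int q^\alpha\varphi\,dx$. By \eqref{global},
$$
q(x)^\alpha\varphi(x)\le e^{C\alpha\ell}\min\big\{e^{\alpha V_\alpha},\ e^{\alpha V_\infty-|x|^2/2}\big\}.
$$
Use the first bound in the ball $|x|^2\le4\alpha V_\infty$. Outside this ball, the second one is at most $e^{-|x|^2/4}$. Hence
\begin{equation}\label{Iup}
I\le C\alpha^{d/2}\,e^{\alpha V_\alpha+C\alpha\ell}.
\end{equation}

For a lower bound, let $x_*$ maximize $F_\alpha$. Since $F_\alpha(x_*)\ge0$, we have $x_*\in\Omega$ and $|x_*|^2\le2\alpha V_\infty$. Since $F_\alpha'(x_*)=0$,
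$$
|A'(x_*)|=|B'(x_*)-x_*/\alpha|\le C\sqrt\ell .
$$
In the ball $|x-x_*|\le\alpha^{-1/2}$ we therefore have $F_\alpha\ge V_\alpha-C\ell$ and $|A'|^2\le C\ell$. Integrating over this ball and using Proposition \ref{local}, we get
\begin{equation}\label{Ilow}
I\ge C^{-1}\alpha^{-d/2}\,e^{\alpha V_\alpha-C\alpha\ell}.
\end{equation}
As $V_\alpha\le C$, the bounds \eqref{Iup}--\eqref{Ilow} give
$$
\big|D_\alpha(S\|Z)-V_\alpha\big|\le C\Big(\ell+\frac{\log\alpha}\alpha\Big)\le C\ell\log(1/\ell),\qquad\alpha\ge\alpha_0 .
$$
For $1\le\alpha<\alpha_0$, it remains to combine \eqref{zero} with $0\le D_\alpha\le D_{\alpha_0}$.\qed

\section{{\bf Proof of Corollaries \ref{limit}--\ref{phase}}}

\noindent
From now on $X$ satisfies 1)--2), the symbols $A,B,K,\Psi,w$ refer to $X$, and constants may depend on its distribution. The $w$-function of $Z_m$, taken at $t\sqrt m$ and $y\sqrt m$, equals $w_t(y)^m$. Also,
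\begin{equation}\label{scale}
A_{Z_m}(t\sqrt m)=mA(t),\qquad K''_{Z_m}(t\sqrt m)=K''(t).
\end{equation}
So Lemma \ref{fourier}, applied to $Z_{n_0}$, gives with some $\kappa_0\in(0,\frac1{80}]$
\begin{equation}\label{wiid}
|w_t(y)|\le e^{-\kappa_0\min(|y|^2,1)},\qquad\int_{\R^d}|w_t|^{2n_0}\le C,
\end{equation}
as well as $K''\ge C^{-1}e^{-2n_0A}I_d$. The latter bound and \eqref{hess} imply
\begin{equation}\label{Biid}
B\le C(1+A)\ \text{ on }\R^d,\qquad B(t)\le C|t|^2\ \text{ if }A(t)\le1 .
\end{equation}

By \eqref{wiid} and Proposition \ref{inv}, the vectors $Z_m$ with $2n_0\le m<4n_0$ belong to a common class $\mathcal S(c)$. Every $n\ge2n_0$ is a sum of integers $m_j$ from this range. Grouping the summands accordingly, we represent $Z_n$ as in Theorem \ref{main}, with weights $\sqrt{m_j/n}$ and $\ell\le4n_0/n$. By \eqref{scale}, we obtain \eqref{iid} and, uniformly in $\alpha\ge1$,
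\begin{equation}\label{alliid}
D_\alpha(Z_n\|Z)=\sup_t\Big[B(t)-nA(t)-\frac{n|t|^2}{2\alpha}\Big]+O\Big(\frac{\log n}n\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{limit}]
Put $v(s)=\sup_t[B(t)-sA(t)]\ge0$. Clearly $v(s)\ge\sup_{A\le\delta}B-s\delta$ for all $\delta>0$, so $v(s)\ge\Lambda$. For large $s$, the inequality $B(t)\ge sA(t)$ forces $A(t)\le C/s$, by \eqref{Biid}. Hence $v(s)\le\sup_{A\le C/s}B$. Thus $v(s)\to\Lambda<\infty$, which proves \eqref{Lambda}.
\end{proof}

Note that $\Lambda=0$ means $\det K''\ge1-o(1)$ as $A\to0$. By \eqref{hess}, all eigenvalues of $K''$ are at most $1+o(1)$ as $A\to0$. So $\Lambda=0$ if and only if they all tend to one, and we recover Theorem \ref{known}.

\begin{proof}[Proof of Corollary \ref{phase}]
Let $t_n$ be a maximizer in \eqref{alliid} for $\alpha=\alpha_n$. The maximum is non-negative, so \eqref{Biid} gives, for large $n$,
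$$
A(t_n)\le C/n,\qquad|t_n|^2\le C\alpha_n/n,\qquad B(t_n)\le C|t_n|^2 .
$$
If $\alpha_n=o(n)$, the last bound shows that the maximum is eventually zero. If $\alpha_n/n\to\lambda$, the sequence $t_n$ is bounded and its limit points are zeros of $A$. This gives the upper bound in \eqref{lambda}. For the lower bound, restrict the supremum in \eqref{alliid} to the zeros of $A$.

At such a zero $A''\ge0$, so $B\ge0$, with equality if and only if $A''=0$. This identifies the threshold $\lambda_*$, which is positive by \eqref{Biid}.
\end{proof}

{\bf Remark.} Let $S$ be a weighted sum of independent copies of $X\in\mathcal S(c)$. By the concavity of $\log\det$, $B_S(x)\le\sum a_k^2B(a_kx)$. So for small $\ell$, \eqref{main1} gives
$$
D_\infty(S\|Z)\le\sum_ka_k^2\,v(a_k^{-2})+C\ell .
$$
Thus \eqref{crit} implies the CLT in $D_\infty$ for all weights with $\max_ka_k\to0$.

\section{{\bf Gaussian Smoothing of One Summand}}

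\noindent
Assume that $X$ is not normal. Put $g=1-\Psi$, so that $0\le g\le A$ on $\R^d$, and
$$
g_s(t)=\E\,g\big(t+iZ/\sqrt s\big),\qquad\ep(s)=T_\infty(Y_s\|Z)=\tau(s)/s,\qquad s>1 .
$$
The $\Psi$-function of $Y_s$ is $\Psi(z/\sqrt s)$, and its $w$-function is bounded by $e^{-(1-1/s)|y|^2/2}$. By Proposition \ref{inv}, $Y_s$ has density $(1-g_s(x/\sqrt s))\,\varphi(x)$, where $g_s$ is real, bounded and continuous. Hence
\begin{equation}\label{eps}
\ep(s)=\sup_t\,\big(-g_s(t)\big).
\end{equation}
Let $P_vf(t)=\E f(t+\sqrt v\,Z)$ be the heat semigroup. Then
\begin{equation}\label{heat}
g=P_{1/s}\,g_s,\qquad g_n=P_{1/s-1/n}\,g_s\qquad(1<s<n).
\end{equation}
The first identity is \eqref{weier} for $Y_s$. The second follows from it, since $P_{1/n}$ is injective on bounded continuous functions.

We need two consequences of Taylor's formula, with remainders bounded by Lemma \ref{smooth}(i). First, for every $J\ge0$, uniformly in $t\in\R^d$ and $s\ge4$,
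\begin{equation}\label{expand}
g_s(t)=\sum_{j=0}^J\frac{(-1)^j}{j!\,(2s)^j}\,\Delta^jg(t)+O(s^{-J-1}).
\end{equation}
Second, let $A(t_0)=0$, and let $Q$ be the lowest non-zero homogeneous term in the Taylor series of $A$, equivalently of $g$, at $t_0$. We call it the leading form at $t_0$. It has an even degree $2m$. With $\widetilde Q(x)=\E\,Q(x+iZ)$, uniformly in $x\in\R^d$ and $s\ge4$,
\begin{equation}\label{wick}
s^mg_s\big(t_0+x/\sqrt s\big)=\widetilde Q(x)+O\big(s^{-1/2}(1+|x|)^{2m+1}\big).
\end{equation}
Here $\widetilde Q$ is a real polynomial with top-degree part $Q$. If $Z'$ is an independent copy of $Z$, the law of $Z'+iZ$ is invariant under multiplication by $e^{i\vartheta}$. Hence $\E\,\widetilde Q(Z')=0$, and $\widetilde Q$ takes negative values.

\begin{lemma}\label{taulem}
For some integer $m$ and all large $s$, we have $\ep(s)\ge s^{-m}/C$. Moreover, $\tau(s)\to0$ if and only if \eqref{crit} holds.
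\end{lemma}

\begin{proof}
The first claim follows from \eqref{eps} and \eqref{wick} with $t_0=0$. By \eqref{expand} with $J=1$,
$$
\tau(s)=\sup_t\big[\tfrac12\Delta g(t)-sg(t)\big]+O(1/s).
$$
The function $\Delta g=e^{-A}(\Delta A-|A'|^2)$ is bounded, and $|A'|^2\le2A$. Arguing as in the proof of Corollary \ref{limit}, we get
$$
\lim_{s\to\infty}\tau(s)=\frac12\limsup_{A(t)\to0}\Delta A(t).
$$
By the second bound in \eqref{hess}, this limit is zero exactly under \eqref{crit}.
\end{proof}

\section{{\bf Proof of Theorem \ref{linear}}}

\noindent
The first assertion follows from Lemma \ref{taulem} and Theorem \ref{known}. Assume now \eqref{crit}. Let $b=\kappa_0/2$, with $\kappa_0$ from \eqref{wiid}. For large $n$, put $s=bn$ and
$$
\omega=n\ep(s)=\tau(bn)/b,\qquad u=\omega+ng_s .
$$
Then $\omega\to0$, and $u\ge0$ by \eqref{eps}. By \eqref{heat},
$$
G:=\omega+ng=P_{1/s}\,u,\qquad U:=\omega+ng_n=P_{1/s-1/n}\,u .
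$$
In particular, $G\ge\omega$ and $U\ge0$. The positivity of $u$ leads to the following bounds.

\begin{lemma}\label{harnack}
For all $t,y\in\R^d$,
\begin{equation}\label{complex}
n\,|g(t+iy)|\le2G(t)\,e^{s|y|^2/2},
\end{equation}
and $U(t)\le CG(t)$. If $G(t)\le C_1$, then $G(t)^2\le CU(t)^{3/2}$, where $C$ may depend on $C_1$ but not on $n$ or $t$.
\end{lemma}

\begin{proof}
By analytic continuation,
$$
\omega+ng(z)=\Big(\frac s{2\pi}\Big)^{d/2}\int_{\R^d}u(x)\,e^{-s(z-x)^2/2}dx,\qquad z\in\C^d .
$$
Hence $|\omega+ng(t+iy)|\le G(t)e^{s|y|^2/2}$, which gives \eqref{complex}.

For fixed $t$, the function
$$
M(r)=\int_{\R^d}u\big(t+x/\sqrt n\big)\,e^{-r|x|^2/2}dx,\qquad r>0,
$$
is non-increasing and log-convex. Up to factors depending on $b$ and $d$ only, $U(t)$, $G(t)$ and $P_{2/s}u(t)$ are its values at $\frac b{1-b}$, $b$ and $\frac b2$. Monotonicity gives $U\le CG$. Since $g$ has bounded second derivatives,
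$$
P_{2/s}u=\omega+nP_{1/s}g\le G+C .
$$
Finally, $b=(1-\eta)\frac b{1-b}+\eta\frac b2$ with $\eta=\frac{2b}{1+b}\le\frac14$. So log-convexity gives $G\le CU^{1-\eta}(G+C)^\eta$. If $G(t)\le C_1$, then $U(t)$ is bounded as well, and $G(t)\le CU(t)^{3/4}$.
\end{proof}

Let $r_n(t)$ be the ratio of the density of $Z_n$ to $\varphi$ at the point $t\sqrt n$. By Proposition \ref{inv},
$$
r_n(t)=\E\,\zeta^n,\qquad\zeta=\Psi\big(t+iZ/\sqrt n\big).
$$

\begin{lemma}\label{lin}
Uniformly in $t$, \ $r_n(t)-1=-ng_n(t)+O(G(t)^2)$.
\end{lemma}

\begin{proof}
We have to bound the expectation of $\xi=\zeta^n-1-n(\zeta-1)$. By Taylor's formula,
$$
|\xi|\le n^2|\zeta-1|^2\max(1,|\zeta|)^n .
$$
On the event $|Z|\le\sqrt n$, \eqref{complex} and \eqref{wiid} therefore give
$$
|\xi|\le4G(t)^2\exp\big\{(b+\tfrac12-\kappa_0)|Z|^2\big\}.
$$
Since $b<\kappa_0$, this event contributes $O(G(t)^2)$. On its complement, \eqref{wiid} gives
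$$
\E\,|\zeta|^n1_{\{|Z|>\sqrt n\}}=\Big(\frac n{2\pi}\Big)^{d/2}\int_{|y|>1}|w_t(y)|^ndy\le Cn^{d/2}e^{-\kappa_0n}.
$$
The other terms of $\xi$ also contribute $O(e^{-n/C})$ there, because $|\zeta|\le e^{|Z|^2/(2n)}$. By Lemma \ref{taulem}, $e^{-n/C}=O(\omega^2)=O(G(t)^2)$.
\end{proof}

Thus, wherever $G(t)\le C_1$,
\begin{equation}\label{key}
r_n(t)-1=-ng_n(t)+O\big(U(t)^{3/2}\big)=\omega-U(t)+O\big(U(t)^{3/2}\big).
\end{equation}

\smallskip
{\bf Lower bound.} The number $\tau(n)>0$ is the supremum of $-ng_n$ over the set $\{g_n<0\}$. On this set $U\le\omega$, and $ng\le C$ by \eqref{expand} with $J=0$. So $G$ is bounded there, and \eqref{key} gives $T_\infty(Z_n\|Z)\ge\tau(n)-C\omega^{3/2}$.

\smallskip
{\bf Upper bound.} It suffices to consider $t$ with $r_n(t)\ge1$. Represent $Z_n$ as in Section 5. By \eqref{outside} and Proposition \ref{local}, we have $nA(t)\le N$ and $0\le B(t)-nA(t)+C/n$. Since $\Lambda=0$,
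$$
ng(t)\le nA(t)\le\sup_{A\le N/n}B+C/n\to0 .
$$
Hence $G(t)$ and $U(t)$ tend to zero uniformly over these points. For large $n$, \eqref{key} then gives $0\le\omega-U(t)/2$, that is, $U(t)\le2\omega$. Using \eqref{key} once more, we get $r_n(t)-1\le\tau(n)+C\omega^{3/2}$.\qed

\section{{\bf Exact Rates of Convergence}}

\noindent
We use the following facts on finitely (globally) subanalytic sets, see van den Dries \cite{vdD}. This class contains the semialgebraic sets and the graphs of real analytic functions restricted to compact cubes. It is closed under products, Boolean operations and projections. A real function on a half-line whose graph is in this class either vanishes for all large $s$, or is asymptotic to $\gamma s^r$ with $\gamma\ne0$ and rational $r$.

\begin{proof}[Proof of \eqref{power}]
Under either hypothesis of Theorem \ref{rates}, $a)$ implies \eqref{crit} by compactness. Moreover, for large $s$ the supremum in \eqref{eps} may be restricted to a fixed compact cube $\Pi$. Indeed, in the first case $g_s\ge g-C/s>0$ outside a cube, and in the second case $g_s$ is periodic. With $m$ from Lemma \ref{taulem}, put
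$$
\psi(s)=\max_{t\in\Pi}\Big[-\sum_{j=0}^m\frac{(-1)^j}{j!\,(2s)^j}\,\Delta^jg(t)\Big].
$$
This function is finitely subanalytic. By \eqref{expand}, $\ep(s)=\psi(s)+O(s^{-m-1})$, while $\ep(s)\ge s^{-m}/C$. Hence $\tau(s)\sim s\psi(s)\sim\gamma s^{-\theta}$ with $\gamma>0$ and rational $\theta$. Here $\theta>0$, since $\tau(s)\to0$. It remains to apply Theorem \ref{linear}.
\end{proof}

\begin{proposition}\label{explicit}
In the setting of Theorem \ref{rates}, suppose that the leading form $Q$ at every zero of $A$ is positive outside the origin. Let $2m$ be the smallest degree of these forms. Then
$$
\theta=m-1,\qquad\gamma=\max_{\deg Q=2m}\ \max_{x\in\R^d}\big(-\widetilde Q(x)\big).
$$
\end{proposition}

\begin{proof}
The zeros are isolated, so there are finitely many of them (modulo the lattice in the periodic case). Consider a zero $t_0$ with a leading form $Q$ of degree $2k$. For some $R$, we have $\widetilde Q(x)\ge|x|^{2k}/C$ whenever $|x|\ge R$. By \eqref{wick}, $g_s(t_0+x/\sqrt s)>0$ for $R\le|x|\le\delta\sqrt s$, if $\delta$ is small and $s$ is large. Applying \eqref{wick} also for $|x|\le R$, we get
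$$
s^k\sup_{|t-t_0|\le\delta}\big(-g_s(t)\big)\to\max_x\big(-\widetilde Q(x)\big)>0 .
$$
Outside these neighbourhoods of the zeros, $g$ is bounded away from zero, so $g_s>0$ for large $s$. Now use \eqref{eps}.
\end{proof}

For $d=1$ the hypothesis always holds, and $m\ge2$ by $a)$. So $\theta$ is a positive integer, as claimed in Theorem \ref{rates}. In this case $\widetilde Q$ is a multiple of the Hermite polynomial $H_{2m}(x)=\E(x+iZ)^{2m}$. Under \eqref{sep}, the only zero is the origin, and we obtain:

\begin{corollary}
Let $d=1$, and let $X$ satisfy $1)$ and \eqref{sep}. If $\kappa_{2m}$ is its first non-zero cumulant of order greater than two, then
$$
T_\infty(Z_n\|Z)\sim\frac{|\kappa_{2m}|}{(2m)!}\,\max_x\big(-H_{2m}(x)\big)\,\frac1{n^{m-1}} .
$$
In particular, since $\min H_4=-6$, we have $n\,T_\infty(Z_n\|Z)\to(3-\E X^4)/4$.
\end{corollary}

\begin{example}\label{sphere}
For $X$ uniform on $[-\sqrt3,\sqrt3]$, we have $A(t)\sim t^4/20$ and $B(t)\sim3t^2/10$ near zero. Thus $D_\infty(Z_n\|Z)\sim\frac6{20n}$, while $\sup_t[B(t)-nA(t)]\sim\frac9{20n}$. So the error in \eqref{main1} cannot be $o(\ell)$.

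For $d\ge2$, let $X$ be uniform on the sphere of radius $\sqrt d$. It satisfies 1) and \eqref{sep}, and the convergence in $T_\infty$ is \cite[Corollary 10.5]{BG2}. A coordinate of $X$ has fourth moment $3d/(d+2)$, so that
$$
Q(t)=\frac{|t|^4}{4(d+2)},\qquad
\widetilde Q(x)=\frac{(|x|^2-d-2)^2}{4(d+2)}-\frac12 .
$$
Hence $T_\infty(Z_n\|Z)\sim\frac1{2n}$, with the same constant for all $d\ge2$.
\end{example}

\section{{\bf Examples with Prescribed Rates}}

\noindent
The following construction extends the one used for trigonometric series in \cite[Proposition 13.1]{BG2}.

\begin{lemma}\label{construct}
Let $f$ be entire on $\C^d$ and non-negative on $\R^d$, with $f(t)=O(|t|^4)$ near zero and $|f(t+iy)|\le Ce^{|y|^2/4}$. For small $c_0>0$, there is $X\in\mathcal S(2)$ with $\Psi=1-c_0f$.
\end{lemma}

\begin{proof}
The function $\widetilde f(x)=\E f(x+iZ)$ is real and bounded on $\R^d$. By the rotational invariance of $Z'+iZ$ and the mean value property, $\E\widetilde f(t+Z')=f(t)$. For small $c_0$, the function $(1-c_0\widetilde f\,)\varphi$ lies between $0$ and $2\varphi$, and its Laplace transform is $(1-c_0f(t))\,e^{|t|^2/2}$. The assumptions on $f$ show that it is an isotropic, strictly sub-Gaussian probability density.
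\end{proof}

Below, $\sigma(x)=1-e^{-\beta x^2}$ with $\beta>0$. Note that $|\sigma(x+iy)|\le2e^{\beta y^2}$.

\begin{proof}[End of the proof of Theorem \ref{rates}]
For $d=1$ and $m\ge2$, take $f=\sigma^m$ with $\beta=1/(4m)$. Then \eqref{sep} holds, and $\theta=m-1$ by Proposition \ref{explicit}.

Let $d\ge2$, and write a given positive rational as $j/k$ with integers $j\ge1$, $k\ge2$. Put $m=j+k$, $\beta=1/(4m)$ and
$$
f(t)=\sigma(t_1)^j\sigma(t_2)+\sigma(t_1)^m+\dots+\sigma(t_d)^m .
$$
Lemma \ref{construct} provides a vector $X$ satisfying \eqref{sep}. We show that $\ep(s)$ is of exact order $s^{-m/k}$, which gives $\theta=m/k-1=j/k$.

For $1\le l\le m$, let $v_l(x)=\E\,\sigma(x+i\xi/\sqrt s)^l$, where $\xi$ is a standard normal variable. Then
$$
g_s(t)/c_0=v_j(t_1)v_1(t_2)+v_m(t_1)+\dots+v_m(t_d).
$$
The expansion \eqref{expand} applies equally to $\sigma^l$. For $0\le r\le l$ we have $|(\sigma^l)^{(2r)}|\le C\sigma^{l-r}$ on $\R$: near zero by the order of vanishing, and elsewhere by boundedness. Taking $J=l-1$, we get
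\begin{equation}\label{vl}
|v_l-\sigma^l|\le C\big(s^{-1}\sigma^{l-1}+s^{-l}\big).
\end{equation}
By Young's inequality, $\frac12\sigma^l-Cs^{-l}\le v_l\le2\sigma^l+Cs^{-l}$. With $\sigma_r=\sigma(t_r)$, it follows that
\begin{align*}
-g_s(t)/c_0&\le C\big(s^{-1}\sigma_1^j+s^{-j}\sigma_2+s^{-j-1}\big)-\tfrac12\big(\sigma_1^m+\sigma_2^m\big)\\
&\le C\big(s^{-m/k}+s^{-jm/(m-1)}+s^{-j-1}\big)\le Cs^{-m/k}.
\end{align*}
In the last step we used $jk\ge m-1$ and $j+1\ge m/k$.

For the lower bound, take $t=(t_1,0,\dots,0)$ with $\sigma(t_1)=\eta s^{-1/k}$, where $\eta^k=\beta/2$. Since $k\ge2$, \eqref{vl} gives $v_l(t_1)\sim\sigma(t_1)^l$ and $v_m(0)=O(s^{-m})=o(s^{-m/k})$. Also $v_1(0)\sim-\beta/s$. Hence
\[
-g_s(t)/c_0\sim(\beta\eta^j-\eta^m)\,s^{-m/k}=\tfrac12\beta\eta^js^{-m/k}.\qedhere
\]
\end{proof}

\begin{example}\label{slow}
Let $d=1$ and $\beta=1/16$. Let $h_0$ be a positive, bounded, even function, non-increasing on $[0,\infty)$, and put
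$$
h(t)=\sqrt{\beta/\pi}\int_{-\infty}^\infty e^{-\beta(t-x)^2}h_0(x)\,dx,\qquad
f(t)=\sigma(t)^2\big(h(t)\sin^2t+e^{-\beta t^2}\big).
$$
Both $|h(t+iy)|$ and $|\sin^2(t+iy)|$ are at most $Ce^{\beta y^2}$, so Lemma \ref{construct} applies. The only zero of $A$ is the origin, and thus $a)$ holds. At the points $\pi n$,
\begin{equation}\label{pin}
A(\pi n)=O(e^{-n}),\qquad A''(\pi n)=2c_0h(\pi n)+O(e^{-n}).
\end{equation}

If $h_0\equiv1$, then $b)$ fails. In this case $D_{\alpha_n}(Z_n\|Z)\to0$ for all $\alpha_n=O(n)$, whereas $D_\infty(Z_n\|Z)$ has a positive limit.

If $h_0$ vanishes at infinity, so do $h,h',h''$, and hence $A''$. Then $b)$ holds, and $D_\infty(Z_n\|Z)\to0$. On the other hand, $B\ge A''/2$, and $h(\pi n)\ge h_0(\pi n)/3$ for large $n$. Choosing $t=\pi n$ in \eqref{iid} and using \eqref{pin}, we get
$$
D_\infty(Z_n\|Z)\ge\frac{c_0}3\,h_0(\pi n)-\frac Cn .
$$
Given any positive sequence $\delta_n\to0$, choose $h_0$ vanishing at infinity with $h_0(\pi n)\ge\sqrt{\delta_n}+n^{-1/2}$. Then the CLT in $D_\infty$ holds, but $D_\infty(Z_n\|Z)\ge\delta_n$ for all large $n$. Vectors with independent coordinates of this law give the same conclusions in every dimension.
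\end{example}

\end{document}
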